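# Phenomenology of Nonlocal Space-time Defects: Constraints from Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlocal space-time defects make particles jump, at a rate set by the world volume that their wave packets sweep out. We show that for a massless packet of mean energy $E$ and age $T$ this volume is at least $\pi T^2/2E^2$, whatever the packet's shape. From this we derive constraints for general distributions of jumps, and apply them to GW170817 and to the nanohertz gravitational-wave background. For subluminal jumps, the spacing of defects must exceed $2\times10^{-13}$ m for every value of the model's mass scale. It must exceed $10^{-10}$ m if that scale is set by the cosmological constant, and $10^{-8}$ m if it lies above a TeV. The previous limit was about $10^{-15}$ m.

## 1 Introduction

If geometry arises from a discrete structure, some connections in that structure may fail to respect the distances we measure [1]. A particle that runs into such a connection reappears somewhere else. How rare these events must be is a question that observation can answer before the underlying theory is known.

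Hossenfelder [2] constructed a model of such nonlocal defects that is Lorentz-invariant on average. From cavity photons, cosmic rays and quasar images she concluded that the spacing $L$ of the defects exceeds roughly a femtometer. None of these constraints reaches above $10^{-14}$ m. The femtometer limit was restated in [3, 4] and, to our knowledge, has not been improved since.

It was noted in [2] that long wavelengths are the better probes, and that jumping particles make a source look dimmer. Two things stood in the way of using this. The world volume of a wave packet had to be estimated, and for photons its width was taken from the size of the telescope. There was also no reference brightness against which to measure the dimming.

We remove both obstacles while keeping the model's interaction probability and jump law. Diffraction gives a lower bound on the world volume that holds for every wave packet. Gravitational waves supply very long wavelengths, together with sources whose energy output is bounded.

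The role of diffraction in tests of space-time foam was stressed in [5, 6]. There it averages out phase noise and weakens the constraints, whereas here it raises the number of defects encountered. Gravitational waves have also been proposed as probes of Lorentz-invariant momentum diffusion [7, 8], which is a different effect, since nonlocal defects conserve momentum. Our mathematical input is Strichartz's inequality [9] in the sharp form due to Foschi [10].

Throughout, $\hbar=c=1$, and $l_{\rm P}=1.616\times10^{-35}$ m is the Planck length.

## 2 The distribution of defects and jumps

We recall the model of [2] for a massless particle in 3+1 dimensions. The defects are Poisson-distributed [11] with density $L^{-4}$. A particle interacts with each defect inside its wave packet with probability $(l_{\rm P}/L)^4$. The number of interactions in a world volume $V$ is therefore a Poisson variable with mean

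$$
\bar N=\kappa V,\qquad \kappa:=\frac{l_{\rm P}^4}{L^8}. \tag{1}
$$

An interaction translates the packet by a vector $y$ and leaves its momentum and widths unchanged. For a packet of mean energy $E$ moving in direction $x^1$,

$$
y^0-y^1=\pm\frac{\alpha\Lambda}{E},\qquad y^0+y^1=\frac{\alpha E}{\Lambda}. \tag{2}
$$

The upper sign is the subluminal case and the lower sign the superluminal one. As in the constraints of [2], we treat the two cases separately. The length $\alpha>0$ and the mass $\Lambda>0$ are drawn independently at each jump from a distribution $P_{\rm NL}(\alpha,\Lambda)$, whose averages we write as $\langle\,\cdot\,\rangle_{\rm NL}$.

During a jump the particle is absent from space-time and sweeps out no volume. The cosmic-ray constraint of [2] rests on this property. We call the time that a packet has spent in ordinary propagation its *age* $\tau$. A packet of age $\tau$ is a freely evolved packet, translated by the sum of its jumps. The volume in (1) is thus a function $V(\tau)$ that can be computed from free propagation.

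## 3 Particles with spatial width

### 3.1 The smallest world volume

A free massless particle has the wave function

$$
\psi(t,\mathbf x)=\int\frac{d^3k}{(2\pi)^{3/2}}\,b(\mathbf k)\,e^{i\mathbf k\cdot\mathbf x-i|\mathbf k|t},
\qquad \int|b|^2d^3k=1,\qquad E=\int|\mathbf k|\,|b|^2d^3k. \tag{3}
$$

The amplitude $b$ includes the polarization, so it is a vector for photons and a tensor for gravitons.

We require only that the region $R_t$ assigned to the packet at time $t$ contain at least half of the probability:

$$
\int_{R_t}|\psi|^2d^3x\ge\frac12,\qquad V(T)=\int_0^T{\rm vol}(R_t)\,dt. \tag{4}
$$

The region may have any shape, and the packet may be focused anywhere along its path.

We first bound $\int|\psi|^4$. The argument is Foschi's [10], and we repeat it to show that polarization does not change the constant. Define

$$
d\mu_{\omega,\mathbf K}=d^3k\,d^3k'\,\delta(\omega-|\mathbf k|-|\mathbf k'|)\,\delta^3(\mathbf K-\mathbf k-\mathbf k'),
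\qquad
G(\omega,\mathbf K)=\int d\mu_{\omega,\mathbf K}\;b(\mathbf k)\otimes b(\mathbf k').
$$

Then $\psi\otimes\psi=(2\pi)^{-3}\int d\omega\,d^3K\,G\,e^{i\mathbf K\cdot\mathbf x-i\omega t}$. Since $|\psi\otimes\psi|^2=|\psi|^4$, Plancherel's theorem gives

$$
\int|\psi|^4d^4x=\frac1{(2\pi)^2}\int|G|^2\,d\omega\,d^3K. \tag{5}
$$

The integral $\int d\mu_{\omega,\mathbf K}/(|\mathbf k||\mathbf k'|)$ is Lorentz-invariant. For $\omega>|\mathbf K|$ we evaluate it in the frame with $\mathbf K=0$, where it equals $4\pi\int_0^\infty dk\,\delta(\omega-2k)=2\pi$. The Cauchy–Schwarz inequality then yields

$$
|G|^2\le2\pi\int d\mu_{\omega,\mathbf K}\,|\mathbf k||\mathbf k'|\,|b(\mathbf k)|^2|b(\mathbf k')|^2 .
$$

Integrating over $\omega$ and $\mathbf K$ removes the delta functions and leaves $2\pi E^2$. Hence

$$
\int|\psi|^4d^4x\le\frac{E^2}{2\pi}. \tag{6}
$$

Now integrate the first relation in (4) over time and apply Cauchy–Schwarz again:

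$$
\frac T2\le\int_0^Tdt\int_{R_t}|\psi|^2d^3x\le V(T)^{1/2}\left(\frac{E^2}{2\pi}\right)^{1/2}.
$$

Every massless wave packet therefore obeys

$$
\boxed{\,V(T)\ge\frac{\pi}{2}\,\frac{T^2}{E^2}\,} \tag{7}
$$

If $R_t$ is required to contain a fraction $f$ of the probability, $\pi/2$ is replaced by $2\pi f^2$.

The powers in (7) are optimal. Take a smooth amplitude spread over $E/2\le k_1\le3E/2$ and $|\mathbf k_\perp|\le\delta\sqrt{E/T}$, with $\delta$ a small fixed number. Then $|\mathbf k|-k_1\le\delta^2/T$, so during the time $T$ the packet moves rigidly, up to an error $\delta^2$ in norm. Its length is of order $1/E$ and its cross-section is of order $T/E$. This gives $V\sim T^2/E^2$.

### 3.2 The size of the detector

For optical photons from quasars, (7) gives $V\gtrsim10^{36}\,{\rm m}^4$, compared with $10^{19}\,{\rm m}^4$ in [2]. The smaller value came from counting only a tube as wide as the telescope, on the grounds that the rest of the wave is not collected. However, the collected wave does not travel inside that tube.

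Consider a point source at distance $D$, and a plane at distance $r$ from the source and $r'=D-r$ from the detector, with $Er'\gg1$. The Rayleigh–Sommerfeld formula [12] expresses the field at the detector as an integral over this plane. For a wave whose total field at the detector has modulus $1/D$, the integrand has modulus at most $E/(2\pi rr')$. A patch of area $S$ thus supplies at most the fraction

$$
\frac{SED}{2\pi rr'} \tag{8}
$$

of the detected amplitude. For $S=1\,{\rm m}^2$, a wavelength of 500 nm and $r=r'=0.5$ Gpc, this is less than $10^{-18}$.

To supply half of the amplitude one needs $S\ge\pi rr'/(ED)$, the Fresnel area. For a packet one wavelength long, integration over $r$ gives $V\ge\pi^2D^2/3E^2$. Counting only the detected part of the wave therefore leads back to the scale (7).

### 3.3 An expanding background

The bound (7) extends to a spatially flat Friedmann–Robertson–Walker metric with scale factor $a$. In conformal time $\eta$, Eq. (3) holds with the comoving energy $aE$ in place of $E$. This is exact for photons, and holds for gravitons well inside the horizon. The physical volume is $V=\int_Ra^4\,d\eta\,d^3x$, so

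$$
\frac12\int a^2d\eta\le\int_Ra^2|\psi|^2\,d\eta\,d^3x\le V^{1/2}\,\frac{aE}{\sqrt{2\pi}},
\qquad\text{and hence}\qquad
V\ge\frac\pi2\left(\int\frac{dt}{E(t)}\right)^2. \tag{9}
$$

The smallest world volume is thus set by the square of the affine length of the ray. For sources at redshifts of order one this differs from (7) by a factor of order one. We use flat space from here on.

## 4 Worldlines in the presence of many defects

Let $w(\alpha,\Lambda)\ge0$ be any quantity that adds up over jumps, and let $W(\tau)$ be its sum over the jumps made up to age $\tau$. For any $W_0>0$, the Poisson distribution gives

$$
\left\langle e^{-W(\tau)/W_0}\right\rangle
=\sum_{N=0}^\infty e^{-\bar N}\frac{\bar N^N}{N!}\left\langle e^{-w/W_0}\right\rangle_{\rm NL}^N
=e^{-\kappa V(\tau)g},
\qquad g:=\left\langle1-e^{-w/W_0}\right\rangle_{\rm NL}.
$$

If $W\le W_0$, then $e^{1-W/W_0}\ge1$. Together with (7), this implies

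$$
{\rm Prob}\big(W(\tau)\le W_0\big)\le\exp\left(1-\frac{\pi\kappa g\,\tau^2}{2E^2}\right). \tag{10}
$$

This holds for any wave packet and any $P_{\rm NL}$, and for few jumps as well as many. We apply it in two ways.

### 4.1 A transient source

Suppose that at least a fraction $q$ of the particles sent towards us from a distance $D$ arrive within a time $\Delta$ of the light-travel time. Choose $w=\alpha\Lambda/E$ and $W_0=\Delta$. By (2), the arrival time is $D\pm W$, so a particle that arrives in this window has $W\le\Delta$.

Such a particle might have skipped most of its path, and so collected little world volume. To exclude this, assume that all jumps have $\Lambda\ge\Lambda_0$, where

$$
\Delta\left(1+\frac{E^2}{\Lambda_0^2}\right)\le\frac D5. \tag{11}
$$

At arrival, $t+x^1\ge2D-\Delta$. Free propagation contributes $2\tau$ to $t+x^1$. By (2), each jump contributes $wE^2/\Lambda^2$, so the jumps together contribute at most $\Delta E^2/\Lambda_0^2$. Condition (11) then gives $\tau\ge0.9D$.

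Every particle that arrives in the window must therefore have $W(0.9D)\le\Delta$. Requiring the probability (10) to be at least $q$, we find for either sign in (2)

$$
L^8\ge\frac{\pi\,l_{\rm P}^4}{2\,(1+\ln q^{-1})}\left(\frac{0.9D}{E}\right)^2
\left\langle1-e^{-\alpha\Lambda/(E\Delta)}\right\rangle_{\rm NL}. \tag{12}
$$

Lowering $E$ strengthens (12) and makes (11) easier to satisfy. We thus need only an upper limit on the mean energies of the packets.

### 4.2 A diffuse background

Now consider subluminal jumps, and a homogeneous population of sources that has been active for a time $t_*$. Assume that its emission is bounded by that of a steady population with power $\mathcal P$ per unit volume. Without defects, the energy density today would be at most $\mathcal Pt_*$.

With defects, only the particles that are currently present contribute. Let $p(s)$ be the probability that a particle is present a time $s$ after its emission. Jumps conserve energy, so

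$$
\rho\le\mathcal P\int_0^{t_*}p(s)\,ds=\mathcal P\,\langle T\rangle, \tag{13}
$$

where $T$ is the age that a particle reaches within the time $t_*$.

Choose $W_0=t_*$, and let $w$ be the duration of a jump,

$$
w=y^0=\frac\alpha2\left(\frac E\Lambda+\frac\Lambda E\right)\ge\alpha. \tag{14}
$$

A particle can have $T>\tau$ only if $W(\tau)\le t_*$. Thus (10) gives

$$
\langle T\rangle=\int_0^\infty{\rm Prob}(T>\tau)\,d\tau
\le\int_0^\infty\exp\left(1-\frac{\pi\kappa g\,\tau^2}{2E^2}\right)d\tau=\frac{e\,E}{\sqrt{2\kappa g}}.
$$

If the observed density satisfies $\rho\ge q\,\mathcal Pt_*$, it follows that

$$
L^8\ge\frac{2\,l_{\rm P}^4}{e^2}\left(\frac{q\,t_*}{E}\right)^2
\left\langle1-\exp\left[-\frac{\alpha}{2t_*}\left(\frac E\Lambda+\frac\Lambda E\right)\right]\right\rangle_{\rm NL}. \tag{15}
$$

No restriction on $P_{\rm NL}$ is needed here.

Again an upper limit on $E$ suffices. Replacing $E$ by $cE$ with $c\le1$ leaves $w$ at least $c$ times as large. By concavity, $g$ also remains at least $c$ times as large, so $g/E^2$ does not decrease. The same inequality therefore covers mixtures of packets.

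In the superluminal case the right side of (14) equals $y^1$, and the argument can be repeated with time and distance exchanged. This gives (15) for steady sources confined within a distance $t_*$. Since particles may then also arrive from the future, this assumption is less secure, and we will not use it.

## 5 Observational consequences and constraints

To compare with [2] we adopt its choice $\langle\alpha\rangle_{\rm NL}\sim\Delta\alpha\sim L$. For definiteness, we take $\alpha$ to be exponentially distributed with mean $L$, and fix $\Lambda$. The averages in (12) and (15) then have the form $L/(L+\ell)$, and both constraints become

$$
L^7(L+\ell)\ge L_*^8. \tag{16}
$$

Here $L_*^8$ is the factor in front of the average, and

$$
\ell=\frac{E\Delta}{\Lambda}\quad\text{(transient)},\qquad
\ell=\frac{2t_*}{E/\Lambda+\Lambda/E}\quad\text{(background)}. \tag{17}
$$

The left side of (16) increases with $L$, so each constraint excludes all spacings below a threshold. A spread in $\Lambda$ comparable to its mean changes the averages by factors of order one, which enter $L$ under a seventh or eighth root.

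### 5.1 Constraints from GW170817

The neutron star merger GW170817 was followed by a gamma-ray burst after 1.74 s. The distance inferred from the wave amplitude, $40^{+8}_{-14}$ Mpc, agrees with that of the host galaxy, $42.9\pm3.2$ Mpc [13]. Losing 90% of the gravitons would have tripled the inferred distance, so $q=0.1$ is conservative. We take $D=40$ Mpc.

We use the signal between 50 and 100 Hz, and set $E=2\pi\times100\,{\rm Hz}=2.1\times10^{-6}\,{\rm m}^{-1}$. For neutron stars heavier than a solar mass, this band is emitted within 25 s before the merger. It was received between about 14 s and 2 s before the merger signal. Following [13], we let the gamma rays be emitted up to 10 s after the merger. The travel times of the two messengers then differ by at most 31 s, and we take $\Delta=40$ s.

This uses the gamma rays as a clock, and so assumes that their own shift is at most a few seconds. By (2), their shift per jump is $10^{17}$ times smaller than that of the gravitons. To match even the smallest graviton shift allowed by (7), a gamma-ray packet would need a world volume of $10^{77}\,{\rm m}^4$. That is a complete spherical shell around the source, more than 10 km thick, for a photon with a wavelength of $10^{-11}$ m.

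Condition (11) holds for $\Lambda\ge10^{-19}$ eV. In this range, and for either sign of the jumps, (16) applies with

$$
L_*^8=9.1\times10^{-81}\,{\rm m}^8,\qquad L_*=9.9\times10^{-11}\,{\rm m},\qquad \ell=\frac{2.5\times10^4}{\Lambda}. \tag{18}
$$

### 5.2 Constraints from the nanohertz background

Pulsar timing provides evidence, at the level of 3 to 4$\sigma$ in the NANOGrav data, for a gravitational-wave background with characteristic strain $h_c=A\,(\nu\cdot{\rm yr})^{-2/3}$ and $A=2.4^{+0.7}_{-0.6}\times10^{-15}$ [14]. With $H_0=70$ km/s/Mpc, its share of the critical density between 2 and 10 nHz is

$$
\Omega=\frac{2\pi^2}{3H_0^2}\int\nu\,h_c^2\,d\nu\approx3\times10^{-9}.
$$

The amplitude may be overestimated [15], so we require only $\Omega\ge5\times10^{-10}$. This corresponds to $A\gtrsim0.9\times10^{-15}$.

We take the sources to be supermassive black hole binaries, whose output is limited by energy conservation [16]. By the time it reaches the frequency $\nu$, a binary of total mass $M$ has radiated at most the fraction $\frac18(\pi GM\nu)^{2/3}$ of that mass. For $M\le10^{10}M_\odot$ and $\nu=10$ nHz, this is below $2\times10^{-3}$.

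Even a black hole mass density of $2\times10^6M_\odot\,{\rm Mpc}^{-3}$, at the high end of current estimates [17], then supplies no more than $\Omega\approx3\times10^{-8}$ per generation of mergers. Detailed calculations give at most about the observed signal [18]. We allow $\mathcal Pt_*$ to be as large as $5\times10^{-7}$ of the critical density, which gives $q=10^{-3}$.

With $t_*=1/H_0=1.32\times10^{26}$ m and $E=2\pi\times10\,{\rm nHz}=2.1\times10^{-16}\,{\rm m}^{-1}$, we find

$$
L_*^8=7.3\times10^{-63}\,{\rm m}^8,\qquad L_*=1.7\times10^{-8}\,{\rm m}. \tag{19}
$$

For $\Lambda\gg E$, Eq. (17) gives $\ell=5.5\times10^{10}/\Lambda$. For any $\Lambda$ it gives $\ell\le t_*$, and therefore

$$
L\ge2.4\times10^{-13}\,{\rm m}. \tag{20}
$$

Since (20) uses only $w\ge\alpha$, it holds for an arbitrary distribution of $\Lambda$.

### 5.3 Summary of constraints

The table lists the lower limits on $L$ obtained from (16).

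| $\Lambda$ | Nanohertz background (subluminal) | GW170817 (either sign) |
|---|---|---|
| any value | $2.4\times10^{-13}$ m | – |
| $10^{-19}$ eV | $6.8\times10^{-13}$ m | $1.5\times10^{-14}$ m |
| $10^{-10}$ eV | $1.3\times10^{-11}$ m | $2.9\times10^{-13}$ m |
| 2.3 meV | $1.5\times10^{-10}$ m | $3.3\times10^{-12}$ m |
| $1/L$ | $7.8\times10^{-10}$ m | $2.8\times10^{-11}$ m |
| $\ge1$ TeV | $1.6\times10^{-8}$ m | $9.9\times10^{-11}$ m |

Every entry lies above $10^{-14}$ m, and thus beyond the reach of all the constraints in [2].

The values $\Lambda=2.3$ meV, the scale of the cosmological constant, and $\Lambda=1/L$ were singled out as natural in [2]. Its quasar constraint gives about $10^{-16}$ m and $10^{-15}$ m in these two cases. In both, the limit on $L$ improves by about six orders of magnitude, and the limit on the density $L^{-4}$ by about 24. GW170817 alone improves the limit on $L$ by more than four orders of magnitude.

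## 6 Discussion

The inequalities (7), (12) and (15) follow from the model under the conditions stated with them. The numerical limits need four further assumptions.

1. The defects act on gravitons. The model of [2] is formulated for an arbitrary massless particle, and this is expected if the defects belong to space-time itself.
2. The radiation consists of packets with a direction of travel, whose mean frequencies do not exceed the upper edge of the band used. Their shapes are arbitrary.
3. For GW170817, the gamma rays provide the time reference, as described in section 5.1.
4. For the background, the pulsar signal is due to gravitational waves from sources within the stated energy budget. We neglected the expansion, as was done in [2]. An error of a factor of three in any one of $q$, $t_*$ or $E$ changes the limit by at most about 60%.

The two constraints use independent data, and each requires only one of the last two assumptions.

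We have used only mean fluxes and energy densities, so the gravitons of a wave need not jump independently. If all gravitons of GW170817 jumped together, (12) would instead be an exclusion at confidence level $1-q$.

Our limits also inherit the limitations of the model. Its jump rate depends on the wave packet, and it has not been derived from a field theory. A model in which each defect displaces only a small part of a wavefront would be subject to the averaging described in [5], and would need a separate analysis. For superluminal jumps with $\Lambda<10^{-19}$ eV we claim no improvement.

Finally, we have not reached the spacing associated with the cosmological constant, $L\approx10^{-4}$ m. The gap of about ten orders of magnitude noted in [2] has narrowed to between four and six for $\Lambda$ of a meV or more. Closing it will be difficult. If $L^{-4}=3\Omega_{\rm de}H_0^2/8\pi l_{\rm P}^2$, with dark energy fraction $\Omega_{\rm de}\approx0.7$, then (1) gives

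$$
\kappa=\left(\frac{3\Omega_{\rm de}}{8\pi}\right)^2H_0^4\approx0.007\,H_0^4 .
$$

Even a packet filling a Hubble four-volume would then rarely jump. Testing this spacing calls for searches for rare jumps among many particles.

## 7 Summary

We have shown that a massless wave packet cannot sweep out a world volume smaller than $\pi T^2/2E^2$, and have extended this bound to an expanding universe. It gives constraints on nonlocal defects that do not require knowledge of the packet's shape.

For subluminal jumps, the nanohertz background requires a spacing above $2\times10^{-13}$ m for every $\Lambda$. The limit rises to $10^{-10}$ m at the scale of the cosmological constant and to $10^{-8}$ m for large $\Lambda$. GW170817 gives independent limits of up to $10^{-10}$ m for jumps of either sign. The previous limit was about a femtometer.
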